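\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{subsection}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{definition*}{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}

\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\initial}{in}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Lim}{lim}

\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
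\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fp}{\mathfrak p}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bd}{{\mathbf d}}
\newcommand{\one}{\mathbf 1}

\title[Local weights and semistandard degenerations]{Local weights and semistandard degenerations of flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Semistandard tableaux define a monomial degeneration of every type A partial flag variety. Feigin and Makhlin described the Gr\"obner degenerations lying between the Gelfand--Tsetlin toric variety and this monomial variety. We drop the assumption that the degeneration passes through the toric variety and describe all Gr\"obner degenerations between the flag variety itself and the monomial one. Every irreducible component is shown to degenerate to a normal toric variety, so it is normal, Cohen--Macaulay and has rational singularities. The components correspond to explicit pieces of the Gelfand--Tsetlin polytope. These pieces need not be convex, but each is made convex by an explicit piecewise linear map. We also determine which of the degenerations are semitoric and show that the FFLV analog of our main theorem fails for $\Gr(2,6)$.
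\end{abstract}

\maketitle

\section*{Introduction}

Toric and semitoric degenerations translate questions about flag varieties into questions about polytopes and their subdivisions (\cite{GL,Ch,Ca,KM,FL}). Many of them are Gr\"obner degenerations, given by initial ideals of the Pl\"ucker ideal $I$. The oldest such initial ideal is the monomial ideal $I^m$ whose standard monomials are the semistandard Young tableaux. It corresponds to a closed maximal cone $K$ in the Gr\"obner fan of $I$, the \textit{semistandard cone}. The weights $w\in K$ provide all Gr\"obner degenerations $F_w$ of the flag variety that degenerate further into the monomial variety. The facets of $K$ were found for complete flags by Makhlin in~\cite{M1}, and by~\cite{BMN} all the $F_w$ fit into one flat family.

One face of $K$ gives the Gelfand--Tsetlin toric variety. Building on Zhu's theorem~\cite{Zh}, Feigin and Makhlin~\cite[Theorem B]{FM} described the degenerations given by the faces that contain this one. Their components are toric and correspond to the parts of a polyhedral subdivision of the Gelfand--Tsetlin polytope. The same theorem covers the Feigin--Fourier--Littelmann--Vinberg (FFLV) toric variety, which lies in a different maximal cone. Other works construct further toric degenerations and relate their polytopes by piecewise linear maps (\cite{Fu,M2,CHM,FH}). To our knowledge, the components of $F_w$ for an arbitrary face of $K$ have not been described. The description in~\cite{FM} does not carry over: already for $\Gr(2,5)$ one meets a non-toric component and a non-convex piece of the polytope (Example~\ref{gr25}).

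In this paper we treat the whole cone $K$ for every partial flag variety. Recall that the Pl\"ucker variables are labeled by the order ideals of a poset $P\subset\bZ^2$. Maximal chains of order ideals label both the components of the monomial variety and the simplices in the canonical triangulation of the order polytope $\cO(P)$. The Gelfand--Tsetlin polytopes are sections of dilations of $\cO(P)$.

\begin{customthm}{A}[cf.\ Theorem~\ref{main}]\label{thma}
For any partial flag variety and any $w\in K$ the irreducible components of $F_w$ are enumerated by the classes of an explicit equivalence relation on the maximal chains. Let $Y$ be a component and let $Q\subset\cO(P)$ be the union of the simplices in its class. Then
\begin{itemize}
\item an explicit piecewise linear map, unimodular on each simplex, takes $Q$ bijectively onto a convex normal lattice polytope $\Pi$,
\item some weight in $K$ degenerates $Y$ to the toric variety of $\Pi$,
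\item $Y$ is normal, Cohen--Macaulay and has rational singularities.
\end{itemize}
\end{customthm}

The proof rests on the following notion. A \textit{square} is a pair $\{(i,j+1),(i+1,j)\}$ of elements of $P$. If each of $p$ and $q$ can be added to an order ideal $J$, set
\[D_{p,q}w(J)=w_J+w_{J\cup\{p,q\}}-w_{J\cup\{p\}}-w_{J\cup\{q\}}.\]
\begin{definition*}
A weight $w$ is \textit{local} if $D_{p,q}w(J)$ vanishes when $\{p,q\}$ is not a square and does not depend on $J$ when $\{p,q\}$ is a square.
\end{definition*}
We show that among the points of $K$ that agree with $w$ on a given maximal chain there is a greatest one and that it is local. These local weights play the role that affine functions play for regular subdivisions. They reduce the problem to the combinatorics of certain directed graphs on the set of squares. In two important cases the resulting equivalence relation is very simple.

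\begin{customthm}{B}[cf.\ Theorem~\ref{wallrule}]
Consider a Grassmannian or a complete flag variety and $w\in K$. Let the maximal chain $C'$ be obtained from $C$ by replacing $J\cup\{p\}$ with $J\cup\{q\}$, and let $f_r$ be the increment of $w$ at the step of $C$ that adds $r\in P$. The two chains belong to the same component of $F_w$ if and only if either $D_{p,q}w(J)=0$, or $\{p,q\}$ is a square and $D_{p,q}w(J)=f_{p\wedge q}-f_{p\vee q}$. Such pairs generate the equivalence relation in Theorem~\ref{thma}.
\end{customthm}

We also find the exact range in which the components are toric in their Pl\"ucker embedding. This happens if and only if the straightening relations of all products $X_{J\cup\{p\}}X_{J\cup\{q\}}$ degenerate to monomials or binomials (Theorem~\ref{semitoric}).

It is natural to ask whether the FFLV half of~\cite[Theorem B]{FM} extends in the same way. It does not: we exhibit a component of a degeneration of $\Gr(2,6)$ which no weight in the FFLV cone degenerates to a toric variety. We do not know whether all components arising in the FFLV cone are normal.

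Section~\ref{preliminaries} fixes the notation and relates components to maximal chains. In Section~\ref{local} we study local weights. Section~\ref{components} contains the proofs of the main theorems and ends with the comparison with the FFLV cone.

\section{Preliminaries}\label{preliminaries}

\subsection{Gr\"obner degenerations}\label{groebner}

Let $S=\bC[X_1,\dots,X_N]$. For a weight $w\in\bR^N$ the \textbf{initial form} $\initial_w g$ of $g\in S$ is the sum of its terms of least $w$-weight, and the \textbf{initial ideal} $\initial_w\fa$ of a homogeneous ideal $\fa$ is spanned by the initial forms of its elements. We use the following facts from~\cite[Chapters 1 and 2]{S}. One has $\initial_u\initial_w\fa=\initial_{w+tu}\fa$ for small $t>0$. If $\fb$ is a monomial initial ideal of $\fa$, then the weights $w$ with $\initial_w\fa=\fb$ form the interior of a closed polyhedral cone $K(\fa,\fb)$, and $\initial_w\fa$ is constant on the relative interior of each of its faces. Hence $\initial_u\initial_w\fa=\initial_{w+u}\fa$ for $w,u\in K(\fa,\fb)$. Also, if $w+z$ and $w-z$ both lie in this cone, then $\initial_w\fa$ is $z$-homogeneous.

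For an irreducible affine cone $Y$ with ideal $I(Y)$ let $\Lim_wY$ be the zero set of $\initial_wI(Y)$. It has pure dimension $\dim Y$. Flat limits are additive on cycles (\cite[Section 11.1]{Ful}): if $\fa$ is radical and equidimensional, the cycle of $\initial_w\fa$ is the sum of the cycles of $\initial_w\fp$ over the minimal primes $\fp$ of $\fa$.

We call a subvariety of $\bC^N$ \textbf{toric} if it is an orbit closure of a subtorus of $(\bC^*)^N$, and \textbf{semitoric} if all its components are toric.

\begin{theorem}[\cite{KS}]\label{ks}
The zero set of a monomial initial ideal of a prime ideal is connected in codimension one.
\end{theorem}

\begin{theorem}[{\cite[8.3, 8.8, 8.9, 13.15]{S}}]\label{sturmfels}
Let $a_1,\dots,a_N$ affinely generate $\bZ^r$ and let $\fb$ be a monomial initial ideal of the kernel $\fp$ of $X_i\mapsto tz^{a_i}$. The components of the zero set of $\fb$ are the coordinate subspaces given by the maximal simplices of a triangulation of $\mathrm{conv}(a_1,\dots,a_N)$. Their multiplicities are the normalized volumes of the simplices. If all of these equal 1, then $\fb$ is squarefree and $S/\fp$ is normal.
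\end{theorem}

\begin{lemma}\label{hironaka}
Let $Y$ be an irreducible cone such that $\initial_wI(Y)$ is generically reduced and $\Lim_wY$ is a normal toric variety. Then $\initial_wI(Y)$ is prime and $Y$ is normal, Cohen--Macaulay and has rational singularities.
\end{lemma}
\begin{proof}
Hironaka's lemma (\cite[III.9.12]{Ha}) concerns a local domain $R$ essentially of finite type over a field and $t\in R$. It states that if $R/tR$ is generically reduced and its reduction is a normal domain, then $R/tR$ is reduced. Applying it to the total space of the Gr\"obner degeneration gives the first claim. Normal toric varieties are Cohen--Macaulay with rational singularities. These properties and normality pass from the special fibre to the general one, see~\cite{E} for rational singularities.
\end{proof}

\subsection{The Gelfand--Tsetlin poset and the semistandard cone}

Our conventions are those of~\cite[Section 3.4]{FM}. Fix $\bd=\{0=d_0<\dots<d_l=n\}$ with $l\ge2$. The poset $P\subset\bZ^2$, ordered componentwise, consists of the \textbf{marked} elements $\tilde p_a=(d_{a-1}+1,d_a)$ for $a\in[1,l]$ and the \textbf{unmarked} elements $(i,j)$ for which $1\le i\le d<j\le n$ for some $d\in\bd$. We say that $(i,j)$ lies in row $i$, on diagonal $j-i$ and on antidiagonal $i+j$. The rows of $P$ are intervals that end in column $n$ and whose starting columns weakly increase with $i$. Hence every antidiagonal of $P$ consists of consecutive lattice points.

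Let $\cJ$ be the set of order ideals in $P$. It is in bijection with the set of $A\subset[1,n]$ with $|A|\in\bd$: the set $A=\{a_1>\dots>a_k\}$ corresponds to
\[\{(i,j)\in P\mid i\le k,\ j\le a_i+i-1\}.\]
We use both labels for the Pl\"ucker variables and let $I\subset S=\bC[X_J]_{J\in\cJ}$ be the Pl\"ucker ideal. The ideal $I^m$ is generated by the products $X_{J_1}X_{J_2}$ of incomparable order ideals, and monomials outside $I^m$ are \textbf{standard}. The Hibi ideal is generated by the binomials $X_{J_1}X_{J_2}-X_{J_1\cap J_2}X_{J_1\cup J_2}$. It is an initial ideal of $I$ and has $I^m$ as an initial ideal (\cite{GL,KM}).

The \textbf{semistandard cone} is $K=K(I,I^m)$. We fix $w^{GT}\in K$ for which $\initial_{w^{GT}}I$ is the Hibi ideal. For $w\in K$ let $F_w\subset\bC^\cJ$ be the zero set of $\initial_wI$. We work with these affine cones and return to multiprojective varieties in Corollary~\ref{multiproj}.

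By a \textbf{chain} we will always mean a maximal chain $C\subset\cJ$. Chains correspond to linearizations of $P$. The simplices $\Delta_C=\mathrm{conv}(\one_J\mid J\in C)$ form a unimodular triangulation of the order polytope $\cO(P)=\mathrm{conv}(\one_J\mid J\in\cJ)$, see~\cite{St}. Thus $I^m$ is the Stanley--Reisner ideal of a ball and its zero set is the union of the coordinate subspaces $\bC^C$. It follows that $S/\initial_wI$ is reduced and Cohen--Macaulay for all $w\in K$, so $F_w$ has pure dimension $|P|+1$.

\subsection{Diamond relations}\label{diamonds}

An element $p\notin J$ is \textbf{addable} to $J\in\cJ$ if $J+p=J\cup\{p\}$ lies in $\cJ$. If $p\ne q$ are both addable, then $\{J+p,J+q\}$ is a \textbf{diamond pair}. Two chains are \textbf{adjacent} if they differ in one element, their symmetric difference is then a diamond pair.

Let $J$ correspond to $A$. Adding an unmarked element on diagonal $a$ replaces $a\in A$ with $a+1\notin A$. Adding a marked element $(k+1,k')$ requires that $|A|=k$ and $A\cap[1,m]=\varnothing$, where $m=k'-k$, and replaces $A$ with $A\cup[1,m]$. Since the marked elements are pairwise comparable, there are two kinds of diamond pairs. In the following Pl\"ucker relations a common subset $A_0$ is omitted from all subscripts.

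If $p,q$ are unmarked and lie on diagonals $a<b$, then $A=A_0\sqcup\{a,b\}$ with $b\ge a+2$ and
\begin{equation}\label{rel1}
X_{a+1,b}X_{a,b+1}=X_{a,b}X_{a+1,b+1}-X_{a,a+1}X_{b,b+1}.
\end{equation}
If one element is the marked $(k+1,k')$ and the other lies on diagonal $b$, then $A=A_0\sqcup\{b\}$ with $b\ge m+1$. For $E=[1,m]\cup\{b,b+1\}$ we have
\begin{equation}\label{rel2}
X_{b+1}X_{E\setminus\{b+1\}}=\sum_{e\in E\setminus\{b+1\}}\pm X_eX_{E\setminus\{e\}}.
\end{equation}
We call these the \textbf{diamond relations}. In both the left-hand side is $X_{J+p}X_{J+q}$ and the right-hand side contains $X_JX_{J+p+q}$. Moreover, all variables on the right lie in one chain through $J+p$. So the terms on the right are standard, and for $w\in K$ none of them has smaller weight than the left-hand side. In particular, for $w\in K$ we have
\[D_{p,q}w(J)=w_J+w_{J+p+q}-w_{J+p}-w_{J+q}\ge0.\]

\subsection{Components and chains}

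Call an ideal in $S$ \textbf{graded} if it is homogeneous both for the total degree and for the $\bZ^n$-grading $X_A\mapsto\one_A$. The ideal $I$ is graded, and so are initial ideals and minimal primes of graded ideals.

\begin{lemma}\label{support}
Let $Y$ be irreducible with graded ideal and suppose that $\Lim_vY=\bigcup_{C\in\cE}\bC^C$ for a weight $v$ and a set of chains $\cE$.
\begin{enumerate}[label=(\alph*)]
\item For $C\in\cE$ the $X_J$ with $J\in C$ are algebraically independent on $Y$.
\item $X_J$ is nonzero on $Y$ if and only if $J$ lies in a chain from $\cE$.
\item $\cE$ is connected with respect to adjacency.
\end{enumerate}
\end{lemma}
\begin{proof}
The initial form of an algebraic dependence would vanish on $\bC^C$, which proves (a) and the ``if'' part of (b). If $J$ lies in no chain from $\cE$, then some power $X_J^N$ lies in $\initial_vI(Y)$. No other monomial has the same degree and $\bZ^n$-grading, so $X_J^N\in I(Y)$. Part (c) is Theorem~\ref{ks} for a generic perturbation of $v$.
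\end{proof}

\begin{proposition}\label{classes}
Let $w\in K$ and let $v$ be an interior point of $K$. For every chain $C$ there is a unique component $Y_w(C)$ of $F_w$ with $\bC^C\subset\Lim_vY_w(C)$, and it does not depend on $v$. Let $[C]_w$ be the set of chains $C'$ with $Y_w(C')=Y_w(C)$. For $u\in K$ the ideal $\initial_uI(Y_w(C))$ is generically reduced and its components are the $Y_{w+u}(C')$ with $C'\in[C]_w$. In particular, $[C]_{w+u}\subset[C]_w$.
\end{proposition}
\begin{proof}
Since $\initial_{w+u}I$ is radical, each component of $F_{w+u}$ occurs in $\Lim_uY$ for exactly one component $Y$ of $F_w$, and with multiplicity one. For $u=v$ this gives the existence and uniqueness of $Y_w(C)$. A union of coordinate subspaces does not change under further degeneration, so $\Lim_vY$ is locally constant, hence constant, on the interior of $K$. The remaining claim follows from $\Lim_v\Lim_uY=\Lim_{u+tv}Y=\Lim_vY$.
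\end{proof}

We call $[C]_w$ the \textbf{class} of $C$. The Gelfand--Tsetlin case of the theorem of Feigin and Makhlin can now be stated as follows.

\begin{theorem}[{\cite[Sections 2.3 and 3.4]{FM}}]\label{fm}
For $w\in K$ the variety $F_{w+w^{GT}}$ is semitoric. One has $C'\in[C]_{w+w^{GT}}$ if and only if one affine function on $\bR^P$ takes the value $w_J$ at $\one_J$ for all $J\in C\cup C'$.
\end{theorem}

\begin{lemma}\label{projection}
Let $u,w\in K$ satisfy $u\ge w$ coordinatewise and let $Z=\{J\mid u_J=w_J\}$ contain the chain $C$. Then $Y_w(C)$ is the closure of the projection of $Y_u(C)$ to $\bC^Z$ and
\[[C]_w=\{C'\in[C]_u\mid C'\subset Z\}.\]
\end{lemma}
\begin{proof}
Put $z=u-w$ and $Y=Y_{u+w}(C)$. Then $Y$ is a component of both $\Lim_uY_w(C)=\Lim_zY_w(C)$ and $\Lim_wY_u(C)=\Lim_{-z}Y_u(C)$. The domain $\bC[Y]$ is graded by $z$, and by Lemma~\ref{support}(a) it is algebraic over its part of degree zero. Hence it is concentrated in degree zero, i.e.\ $Y\subset\bC^Z$.

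The restriction of any $g\in I(Y_w(C))$ to $\bC^Z$ is either 0 or $\initial_zg$, so $g$ vanishes on $Y$. Any $g\in I(Y_u(C))$ involving only variables from $Z$ equals $\initial_{-z}g$ and also vanishes on $Y$. Thus $Y$ lies in $Y_w(C)$ and in the closure of the projection. Both are irreducible of dimension at most $\dim Y$, so both equal $Y$. In particular, $[C]_w=[C]_{u+w}$ consists of chains from $[C]_u$ contained in $Z$. Conversely, for any such chain $C'$ the component $Y_w(C')$ is the closure of the same projection.
\end{proof}

\begin{lemma}\label{criterion}
Let $\fa$ be a graded ideal and let $\fb=\initial_v\fa$ be the vanishing ideal of a union of subspaces $\bC^C$. Suppose that $X_{J_1}X_{J_2}\in\initial_{v+tz}\fa$ for all diamond pairs $\{J_1,J_2\}$ and all $t>0$. Then $z\in K(\fa,\fb)$.
\end{lemma}
\begin{proof}
Otherwise some $v+tz$ with $t>0$ lies on the boundary of the cone, so $\fa'=\initial_{v+tz}\fa$ differs from $\fb$ while $\initial_v\fa'=\fb$. Every component $\bC^C$ of the zero set of $\fb$ lies in $\Lim_vY$ for a component $Y$ of the zero set of $\fa'$. By Lemma~\ref{support}(b) no two adjacent chains occur in $\Lim_vY$. Parts (c) and (b) then give $Y=\bC^C$. Hence $\fa'\subset\fb$, which is impossible for distinct ideals with the same Hilbert function.
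\end{proof}

Taking $\fa=I$ we obtain a fact which for complete flags also follows from~\cite[Theorem B]{M1}.

\begin{cor}\label{coneK}
A weight lies in $K$ if and only if in every diamond relation no term has smaller weight than the left-hand side.
\end{cor}

\section{Local weights}\label{local}

\subsection{Squares and orientations}

A \textit{square} is a pair $\sigma=\{x,y\}\subset P$ with $x=(i,j+1)$ and $y=(i+1,j)$. The element $x$ is unmarked. If $y$ is unmarked too, we call $\sigma$ \textit{inner} and set $m_\sigma=1$. If $y=(k+1,k')$ is marked, we call $\sigma$ a \textit{corner} and set $m_\sigma=k'-k$. In both cases we have the unmarked elements
\[s_r=(i,j+1-r),\qquad t_r=(i+r,j+1),\qquad r\in[1,m_\sigma].\]
If $x$ and $y$ are addable to $J$, then for $h\in[0,m_\sigma]$ we put
\[J^{-h}=J\setminus\{s_1,\dots,s_h\},\qquad J^{+h}=J\cup\{x,y,t_1,\dots,t_h\}.\]
Note that $J^{-0}=J$ while $J^{+0}=J+x+y$. In Subsection~\ref{diamonds} the pair $\{p,q\}$ is a square precisely when $b=a+2$ in~\eqref{rel1} or $b=m+1$ in~\eqref{rel2}. The relation then reads
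\begin{equation}\label{squarerel}
X_{J+x}X_{J+y}=\sum_{h=0}^{m_\sigma}\pm X_{J^{-h}}X_{J^{+h}},
\end{equation}
where in the second case $h$ corresponds to $e=m+1-h$. For complete flags these are the relations of the special diamond pairs of~\cite{M1}.

An \textit{orientation} $\ep$ declares one element of each square to be first and the other second. Every chain defines an orientation through its linearization. An order ideal $J$ \textit{splits} $\sigma$ if it contains exactly one element of $\sigma$, and it then \textit{prescribes} that this element be first. We set $\inv^\ep_\sigma(J)=1$ if $J$ contains only the second element of $\sigma$ and $\inv^\ep_\sigma(J)=0$ otherwise. If all these numbers vanish, $J$ is \textit{compatible} with $\ep$.

\begin{lemma}\label{orient}\hfill
\begin{enumerate}[label=(\alph*)]
\item Every orientation comes from a chain. Two orientations that differ at one square come from two adjacent chains.
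\item $J$ lies in a chain with orientation $\ep$ if and only if it is compatible with $\ep$.
\item The prescriptions of $J^{-h}$ are those of $J$ together with the requirement that $s_1,\dots,s_h$ be second in all squares containing them. The prescriptions of $J^{+h}$ are those of $J+x+y$ together with the requirement that $t_1,\dots,t_h$ be first in all squares containing them. None of these additional squares is split by $J$ or $J+x+y$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a) we list $P$ one antidiagonal at a time. The squares in an antidiagonal are the edges of a path. Any orientation of a path extends to a linear order, in which the ends of one chosen edge can be made consecutive. For (b), given a compatible $J$, take a linearization with orientation $\ep$ and move the elements of $J$ to the front. The converse is clear.

For (c), the possible neighbors of $s_r$ on its antidiagonal are $(i-1,j+2-r)<x$ and $(i+1,j-r)<y$. They lie in $J$ and are not in row $i$, so they lie in every $J^{-h}$. The possible neighbors of $t_r$ are $(i+r-1,j+2)>x$ and $(i+r+1,j)>y$. They are not in $J+x+y$ or in column $j+1$, so they lie in no $J^{+h}$.
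\end{proof}

Let $N_\ep(\sigma,h)$ be the set of squares at which $\ep$ violates the additional requirements in (c). It consists of the squares whose first element is among $s_1,\dots,s_h$ or whose second element is among $t_1,\dots,t_h$. This set grows with $h$ and is empty for $h=0$.

\subsection{The cone of local weights}

Consider $w\in\bR^\cJ$ and a chain $C$ with linearization $\prec$ and orientation $\ep$. Let $f$ be the affine function on $\bR^P$ with $f(\one_J)=w_J$ for $J\in C$ and let $f_p$ be its coefficient at $p\in P$. Put $L_p=\{q\mid q\prec p\}$, so that $f_p=w_{L_p+p}-w_{L_p}$. For $p$, respectively $q$, addable to $J$ we have
\begin{align}
w_{J+p}-w_J&=f_p+\sum_{q\in J,\ q\succ p}D_{p,q}w(J\cap L_q)&&\text{if }J\supset L_p,\label{up}\\
w_{J+q}-w_J&=f_q-\sum_{p\notin J,\ p\prec q}D_{p,q}w(J\cup L_p)&&\text{if }J\subset L_q.\label{down}
\end{align}
Both sums telescope: one passes from $L_p$ to $J$, or from $J$ to $L_q$, by adding elements in the order $\prec$. Applying~\eqref{up} to $J\cup L_p$ and summing over $p\notin J$ computes $w_P-w_J$. This gives, for every $J\in\cJ$,
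\begin{equation}\label{expansion}
w_J=f(\one_J)-\sum_{p\notin J,\ q\in J,\ p\prec q}D_{p,q}w\big(L_p\cup(J\cap L_q)\big).
\end{equation}
In all three formulas $D_{p,q}w$ is evaluated at order ideals lying between $L_p$ and $L_q$.

\begin{definition}
A weight $w$ is \textit{local} if $D_{p,q}w(J)=0$ whenever $\{p,q\}$ is not a square, while for every square $\sigma=\{p,q\}$ the number $\mu_\sigma=D_{p,q}w(J)$ does not depend on $J$.
\end{definition}

By~\eqref{expansion}, for any orientation $\ep$ a local weight can be written as
\begin{equation}\label{localform}
w_J=f(\one_J)-\sum_\sigma\mu_\sigma\inv_\sigma^\ep(J).
\end{equation}
Conversely, this formula defines a local weight for any affine $f$ and any reals $\mu_\sigma$. For such a weight Lemma~\ref{orient}(c) shows that $w_{J^{-h}}+w_{J^{+h}}-w_{J+x}-w_{J+y}$ does not depend on $J$ and equals
\begin{equation}\label{delta}
\delta_{\sigma,h}(w)=\mu_\sigma+\sum_{r=1}^h(f_{t_r}-f_{s_r})-\sum_{\tau\in N_\ep(\sigma,h)}\mu_\tau.
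\end{equation}

\begin{theorem}\label{localcone}
A local weight $w$ lies in $K$ if and only if $\delta_{\sigma,h}(w)\ge0$ for all squares $\sigma$ and all $h\in[0,m_\sigma]$. For each such pair there is a local weight $\rho^{\sigma,h}\in K$ on which $\delta_{\sigma,h}$ equals 1 and all other $\delta_{\tau,h'}$ vanish.
\end{theorem}
\begin{proof}
We first construct $\rho^{\sigma,h}$. By Corollary~\ref{coneK} it suffices to find a weight with the following two properties.
\begin{enumerate}[label=(\roman*)]
\item In a diamond relation not given by a square, $X_{J+p}X_{J+q}$ and $X_JX_{J+p+q}$ both have the least weight.
\item In a relation~\eqref{squarerel} all terms have equal weights, except that for the square $\sigma$ the $h$th summand is heavier by 1.
\end{enumerate}

Let $\sigma$ be a corner with $y=(k+1,k')$ and $m=k'-k$. Set $\rho^{\sigma,h}_A=1$ if $|A|\ge k'$ and $m+1-h\notin A$, and $\rho^{\sigma,h}_A=0$ otherwise. If $y\notin\{p,q\}$, then the subsets in the relation either all have size at most $k$ or all have size at least $k'$, so all terms have equal weights. If $y\in\{p,q\}$, the relation is~\eqref{rel2}. All its terms have equal weights, except that the term with $e=m+1-h$, if present, is heavier by 1. Since $m+1-h\le m+1\le b$, properties (i) and (ii) follow.

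Let $\sigma$ be inner with $s_1=(i,i+c)$. Set $\rho^{\sigma,h}_A=\max(0,|A\cap B|-i)$, where
\[B=\{c+h\}\cup[c+2,n].\]
(Such weights define splits of hypersimplices, see~\cite{HJ}.) The terms in~\eqref{rel1} have equal weights unless $|A_0\cap B|=i-1$ and $B$ contains exactly two of $a,a+1,b,b+1$. In that case the term in which these two indices appear in the same factor is heavier by 1. We go through the possibilities.
\begin{itemize}
\item If $b\le c$, then $B$ contains at most one of the four indices.
\item If $b\ge c+2$, the two indices are $b,b+1$. Then $a<c$, so the relation is not given by a square.
\item If $b=c+1$ and $h=1$, the two indices are $b,b+1$. If $b=c+1$ and $h=0$, they are $a+1=c$ and $b+1$, and the relation is given by a square.
\end{itemize}
For a square with $b=c+1$ the condition $|A_0\cap B|=i-1$ says that this square is $\sigma$. This proves (i) and (ii) for~\eqref{rel1}.

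For~\eqref{rel2} put $\alpha=|A_0\cap B|$ and $\beta=|E\cap B|$. The two subsets in a term meet $B$ in $\alpha+1$ and $\alpha+\beta-1$ elements if $e\in B$, and in $\alpha$ and $\alpha+\beta$ elements otherwise. All weights are therefore equal unless $\alpha<i<\alpha+\beta$, in which case $\beta\ge2$ and the lightest terms are those with $e\in B$. If $b\ge m+2$, then $\beta\ge2$ implies $b,b+1\in B$, which gives (i). If $b=m+1$, then $\beta\ge2$ implies $c\le m$, $\alpha=k-1$ and $\beta=m+2-c$. The inequalities $\alpha<i<\alpha+\beta$ would then give $k<i+1\le i+c\le k'$. This is impossible because $(i+1,i+c)$ is unmarked, so (ii) holds as well.

It remains to prove the first claim, in which the inequalities are necessary by~\eqref{squarerel}. If they hold, write $w=z+\sum\delta_{\sigma,h}(w)\rho^{\sigma,h}$. It suffices to show that $I$ is $z$-homogeneous. All $\delta_{\sigma,h}$ vanish on $z$, so $z_J=f(\one_J)$ for an affine $f$ with $f_{s_r}=f_{t_r}$ for all squares and all $r$.

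Let $(i,j)$ be unmarked and not the last unmarked element on its diagonal. If $(i+1,j)$ is an unmarked element of $P$, then $(i,j)$ and the next unmarked element on its diagonal are $s_1$ and $t_1$ for an inner square. Otherwise $i=k$ and $j\le k'$ for consecutive $k,k'\in\bd$, and these two elements are $s_r$ and $t_r$ for a corner, with $r=k'+1-j$. Hence for unmarked $p$ the coefficient $f_p$ depends only on the diagonal of $p$. This means that $z_A=\kappa_{|A|}+\sum_{a\in A}\theta_a$ for some reals $\kappa_k$ and $\theta_a$, and $I$ is homogeneous for such weights.
\end{proof}

\subsection{Envelopes}

The following theorem is the reason for introducing local weights.

\begin{theorem}\label{envelope}
For $w\in K$ and a chain $C$, the set of points of $K$ that agree with $w$ on $C$ has a coordinatewise greatest element $w^C$. This element is local.
\end{theorem}
We call $w^C$ the \textit{envelope} of $w$ at $C$.
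\begin{proof}
Let $\prec$, $\ep$, $f$ and $L_p$ be as above. By Theorem~\ref{localcone} the local points of $K$ that agree with $w$ on $C$ are given by~\eqref{localform}, where $\mu$ satisfies
\begin{equation}\label{system}
\mu_\sigma\ge\sum_{r=1}^h(f_{s_r}-f_{t_r})+\sum_{\tau\in N_\ep(\sigma,h)}\mu_\tau\qquad\text{for all }\sigma\text{ and }h\in[0,m_\sigma].
\end{equation}
We first show that one of them is at least $w$. For $\sigma=\{p\prec q\}$ let $\mu_\sigma$ be the minimum of $D_{p,q}w(J)$ over all $J$ with $L_p\subset J\subset L_q$ to which $p$ and $q$ are addable. Such $J$ exist, for instance, the union of $L_p$ and the set of elements less than $q$. Since all $D_{p,q}w$ are nonnegative, \eqref{expansion} shows that the local weight given by $f$ and $\mu$ is at least $w$.

To verify~\eqref{system} choose $J$ attaining the minimum for $\sigma$. We have $s_r<\dots<s_1<p$ and $q<t_1<\dots<t_r$, hence $J^{-r}\supset L_{s_r}$ and $J^{+(r-1)}\subset L_{t_r}$. Apply~\eqref{up} and~\eqref{down} and keep only the summands given by squares. By the proof of Lemma~\ref{orient}(c) we obtain
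\begin{align*}
w_{J^{-(r-1)}}-w_{J^{-r}}&\ge f_{s_r}+\sum_{\tau:\ s_r\text{ is first in }\tau}\mu_\tau,\\
w_{J^{+r}}-w_{J^{+(r-1)}}&\le f_{t_r}-\sum_{\tau:\ t_r\text{ is second in }\tau}\mu_\tau.
\end{align*}
Summing over $r\le h$ and using $w\in K$ we get
\[0\le w_{J^{-h}}+w_{J^{+h}}-w_{J+p}-w_{J+q}\le\mu_\sigma+\sum_{r=1}^h(f_{t_r}-f_{s_r})-\sum_{\tau\in N_\ep(\sigma,h)}\mu_\tau,\]
as required.

Solutions of~\eqref{system} are nonnegative (take $h=0$) and the right-hand sides are nondecreasing in $\mu$. Therefore the coordinatewise infimum of all solutions is a solution. Let $w^C$ be the corresponding local weight. It depends only on $f$, and we have shown that it dominates every point of $K$ with this $f$.
\end{proof}

Let $u\in K$ be local and suppose that for every square $\sigma$ some $\delta_{\sigma,h}(u)$ vanishes. Denote the least such $h$ by $h_\sigma$. For an orientation $\ep$ let $G_\ep$ be the directed graph on the set of squares with an edge $\sigma\to\tau$ whenever $\tau\in N_\ep(\sigma,h_\sigma)$. We call $\ep$ \textit{admissible} if $G_\ep$ has no directed cycles.

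\begin{proposition}\label{acyclic}
Let $u\in K$ be local and let $C$ have orientation $\ep$. Then $u^C=u$ if and only if all $h_\sigma$ are defined and $\ep$ is admissible.
\end{proposition}
\begin{proof}
We must decide when the vector $\mu$ of $u$ is the least solution of~\eqref{system}. If all inequalities for some $\sigma$ are strict, we can decrease $\mu_\sigma$. If $G_\ep$ has a cycle, we can decrease $\mu$ at all its vertices by the same small amount. Indeed, for $\sigma$ in the cycle the inequalities with $h<h_\sigma$ are strict, and for $h\ge h_\sigma$ the right-hand side decreases at least as much as the left-hand side.

Conversely, let $G_\ep$ be acyclic and let $\mu'$ be any solution. The inequalities with $h=h_\sigma$ give $\mu'_\sigma-\mu_\sigma\ge\sum_{\sigma\to\tau}(\mu'_\tau-\mu_\tau)$. Induction starting from the sinks shows that $\mu'\ge\mu$.
\end{proof}

\section{Irreducible components}\label{components}

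\subsection{The case of an envelope}\label{localcase}

In this subsection we fix a chain $C$ with orientation $\ep$ and a weight $u\in K$ with $u^C=u$. The numbers $h_\sigma$, the graphs $G_\eta$ and the notion of admissibility refer to $u$. Note that the edges of $G_\eta$ ending in a square $\tau$ depend only on how $\eta$ orients $\tau$.

\begin{lemma}\label{mixing}
Let $\eta$ and $\eta'$ be admissible.
\begin{enumerate}[label=(\alph*)]
\item If no edge of $G_\eta$ leaves a set of squares $Z$, then the orientation equal to $\eta'$ on $Z$ and to $\eta$ elsewhere is admissible.
\item If $\eta\ne\eta'$, then they differ at some square at which $\eta$ can be reversed without losing admissibility.
\end{enumerate}
\end{lemma}
\begin{proof}
In (a) no edge of the new graph leaves $Z$. So a cycle lies either inside $Z$, hence in $G_{\eta'}$, or outside $Z$, hence in $G_\eta$.

In (b), among the squares at which the orientations differ choose $\tau$ that cannot be reached in $G_{\eta'}$ from any of the others. Reverse $\eta$ at $\tau$. A cycle in the new graph must pass through $\tau$. Following it backwards from $\tau$ we only meet edges of $G_{\eta'}$, a contradiction.
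\end{proof}

\begin{definition}\label{blocked}
A square $\sigma=\{x,y\}$ is \textit{unblocked} if there is a $J$, to which $x$ and $y$ are addable, such that each of $J^{-h_\sigma}$ and $J^{+h_\sigma}$ is compatible with some admissible orientation. Otherwise $\sigma$ is \textit{blocked}. Let $M$ be the set of squares from which no blocked square can be reached by a directed path in $G_\ep$, paths of length zero included.
\end{definition}

Let $e_p$ denote the basis vectors of $\bZ^P$. Since $G_\ep$ is acyclic, we may define vectors $\gamma_\sigma$ recursively, and then a piecewise linear map $\phi:\bR^P\to\bR^P$, by
\begin{equation}\label{phi}
\gamma_\sigma=\sum_{r=1}^{h_\sigma}(e_{t_r}-e_{s_r})+\sum_{\sigma\to\tau\text{ in }G_\ep}\gamma_\tau,\qquad
\phi(\xi)=\xi+\sum_\sigma\max(0,\xi_{q_\sigma}-\xi_{p_\sigma})\,\gamma_\sigma.
\end{equation}
Here $p_\sigma$ is the first and $q_\sigma$ the second element of $\sigma$ with respect to $\ep$. The map $\phi$ is linear on every simplex $\Delta_{C'}$ and is the identity on $\Delta_C$. It is similar in spirit to Stanley's transfer map~\cite{St} and to the combinatorial mutations used in~\cite{CHM,FH}. Finally, put
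\[v=\sum_\sigma\sum_{h\ne h_\sigma}\rho^{\sigma,h}\in K,\qquad Y_0=Y_{u+v}(C).\]

\begin{lemma}\label{toric}
$Y_0$ is an orbit closure of the torus that acts on each $X_J$ with the character $(1,\phi(\one_J))\in\bZ\times\bZ^P$. The simplices $\phi(\Delta_{C'})$ with $C'\in[C]_{u+v}$ form a unimodular triangulation of a convex polytope.
\end{lemma}
\begin{proof}
Let $W$ be the space of local weights on which all $\delta_{\sigma,h_\sigma}$ vanish. By~\eqref{localform} and~\eqref{delta} it consists of the weights $J\mapsto f(\phi(\one_J))$ with $f$ affine. The weight $u+v$ lies in $W$ and all other $\delta_{\sigma,h}$ are positive on it. By Theorem~\ref{localcone} a neighborhood of $u+v$ in $W$ lies in $K$, so $\initial_{u+v}I$ is homogeneous for every weight in $W$. Thus the torus acts on $Y_0$. The characters with $J\in C$ form a lattice basis, so a general orbit has dimension $|P|+1$ and is dense. The second claim follows from Lemma~\ref{support}(b), Proposition~\ref{classes} and Theorem~\ref{sturmfels}.
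\end{proof}

By~\eqref{localform}, Theorem~\ref{fm} and the last claim of Proposition~\ref{classes}, chains with the same orientation lie in the same class for every local weight in $K$. Hence $[C]_u$ and $[C]_{u+v}$ are described by sets of orientations, which we denote by $\Omega$ and $\Omega_0$. We have $\ep\in\Omega_0\subset\Omega$. By Lemmas~\ref{support}(b) and~\ref{orient}(b) the variable $X_J$ is nonzero on $Y_u(C)$ if and only if $J$ is compatible with an element of $\Omega$, and likewise for $Y_0$ and $\Omega_0$.

All elements of $\Omega$ are admissible. Indeed, let $C'\in[C]_u$. Lemma~\ref{projection} applied to $u^{C'}\ge u$ and the chain $C'$ shows that $u^{C'}$ agrees with $u$ on $C$. Hence $u^{C'}\le u^C=u$, and Proposition~\ref{acyclic} applies.

Let $M_0$ be the set of squares that take both orientations within $\Omega_0$.

\begin{lemma}\label{saturated}
Every admissible orientation that agrees with $\ep$ outside $M_0$ lies in $\Omega_0$.
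\end{lemma}
\begin{proof}
Let $\eta\in\Omega_0$ and let an admissible $\eta'$ be obtained by reversing $\eta$ at $\sigma\in M_0$. By Lemma~\ref{mixing}(b) it suffices to show that $\eta'\in\Omega_0$. Choose adjacent chains $C_1$ and $C_1'$ with orientations $\eta$ and $\eta'$. Let $p$ be the first and $q$ the second element of $\sigma$ for $\eta$.

Since $G_\eta$ is acyclic, there is a unique $z\in W$ whose expression~\eqref{localform} with respect to $\eta$ has $f(\xi)=\xi_p-\xi_q$. Its coefficients satisfy
\[\mu_\tau=\sum_{r=1}^{h_\tau}(f_{s_r}-f_{t_r})+\sum_{\tau\to\tau'\text{ in }G_\eta}\mu_{\tau'},\]
where $s_r,t_r$ refer to $\tau$. The first sum vanishes unless one of these elements lies in $\sigma$, in which case $\tau\to\sigma$ is an edge of $G_\eta$ or of $G_{\eta'}$. This cannot happen if $\tau$ is reachable from $\sigma$, because both graphs are acyclic and they differ only in edges ending in $\sigma$. By induction $\mu_\tau=0$ for all such $\tau$, including $\sigma$.

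Let $J$ consist of all antidiagonals below that of $\sigma$, the element $q$, and the elements of its antidiagonal that $q$ separates from $p$. This order ideal splits only $\sigma$, so $z_J=-1$. Since $\sigma\in M_0$, it is compatible with an element of $\Omega_0$, so $\phi(\one_J)$ lies in the polytope of Lemma~\ref{toric}. Now $z$ is given by an affine function on this polytope. It vanishes on the facet $\phi(\Delta_{C_1}\cap\Delta_{C_1'})$ of $\phi(\Delta_{C_1})$, equals 1 at the opposite vertex and equals $-1$ at $\phi(\one_J)$. Hence this facet is not on the boundary of the polytope and lies in a second simplex of the triangulation. The only chains containing $C_1\cap C_1'$ are $C_1$ and $C_1'$, so $\eta'\in\Omega_0$.
\end{proof}

\begin{theorem}\label{localclasses}
Both $\Omega$ and $\Omega_0$ equal the set of admissible orientations that agree with $\ep$ outside $M$. In particular, $[C]_{u+v}=[C]_u$.
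\end{theorem}
\begin{proof}
We first show that the elements of $\Omega$ agree with $\ep$ outside $M$. Suppose that $\sigma=\{x,y\}$ takes both orientations within $\Omega$. By Lemma~\ref{support}(c) two adjacent chains in $[C]_u$ orient it differently, so some product $X_{J+x}X_{J+y}$ is nonzero on $Y_u(C)$. The initial form of~\eqref{squarerel} shows that $X_{J^{-h}}X_{J^{+h}}$ is nonzero on $Y_u(C)$ for some $h\ge h_\sigma$. Thus each of $J^{\pm h}$ is compatible with an element of $\Omega$, and by Lemma~\ref{orient}(c) so is each of $J^{\pm h_\sigma}$. Therefore $\sigma$ is unblocked. Moreover, if $\sigma\to\tau$ in $G_\ep$, then one of $J^{\pm h_\sigma}$ prescribes for $\tau$ the orientation opposite to $\ep$, so $\tau$ also takes both orientations within $\Omega$. Iterating, we get $\sigma\in M$.

In view of Lemma~\ref{saturated} and $\Omega_0\subset\Omega$ it remains to prove that $M\subset M_0$. Take $\sigma=\{x,y\}\in M$ and let $Z\subset M$ be the set of squares other than $\sigma$ reachable from $\sigma$ in $G_\ep$. By induction we may assume that $Z\subset M_0$. Since $\sigma$ is unblocked, we have an order ideal $J$ and admissible orientations $\eta^\pm$ compatible with $J^{\pm h_\sigma}$. They have the following properties.
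\begin{enumerate}[label=(\roman*)]
\item For $r\le h_\sigma$ the element $s_r$ is second in all its squares for $\eta^-$, and $t_r$ is first in all its squares for $\eta^+$.
\item If $\{p,p'\}\ne\sigma$ is a square with $p\in\sigma$, then $p'$ is first in it for $\eta^-$ or $p$ is first in it for $\eta^+$.
\end{enumerate}
In (ii) the two options correspond to $p'\in J$ and $p'\notin J$.

Now replace both $\eta^\pm$ with $\ep$ outside $Z$. By Lemma~\ref{mixing}(a) the new orientations are admissible, and by Lemma~\ref{saturated} they lie in $\Omega_0$. Property (i) still holds, because $\ep$ violates it only at successors of $\sigma$, which lie in $Z$. Property (ii) still holds, because at any square the two orientations are either unchanged or equal to each other.

Removing $\sigma$ from its antidiagonal leaves at most two segments, each starting at an element $p'$ as in (ii). Let $J_0$ consist of all lower antidiagonals and of those segments for which $p'$ is first in $\{p,p'\}$ for $\eta^-$. By (ii), $J_0$ is compatible with $\eta^-$ and $J_0+x+y$ is compatible with $\eta^+$. By (i) and Lemma~\ref{orient}(c) the same holds for $J_0^{-h_\sigma}$ and $J_0^{+h_\sigma}$, so both variables are nonzero on $Y_0$. The initial form of~\eqref{squarerel} for $u+v$ reads
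\[X_{J_0+x}X_{J_0+y}=\pm X_{J_0^{-h_\sigma}}X_{J_0^{+h_\sigma}}.\]
Hence $X_{J_0+x}$ and $X_{J_0+y}$ are nonzero on $Y_0$, which means that $\sigma\in M_0$.
\end{proof}

\subsection{The general case}

\begin{theorem}\label{main}
Consider $w\in K$, a chain $C$ and the component $Y=Y_w(C)$. Let $M$, $\phi$ and $v$ be defined as in Subsection~\ref{localcase} for $u=w^C$.
\begin{enumerate}[label=(\alph*)]
\item A chain $C'$ lies in $[C]_w$ if and only if $w^{C'}=w^C$ and the orientations of $C$ and $C'$ agree outside $M$.
\item The map $\phi$ is a bijection from $Q=\bigcup_{C'\in[C]_w}\Delta_{C'}$ onto a convex normal lattice polytope $\Pi$. The simplices $\phi(\Delta_{C'})$ form a unimodular triangulation of $\Pi$.
\item The ideal $\initial_vI(Y)$ is prime. After a rescaling of the variables it is generated by the $X_J$ with $\one_J\notin Q$ and the toric ideal of $\Pi$, in which $X_J$ corresponds to the point $\phi(\one_J)$.
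\item $Y$ is normal, Cohen--Macaulay and has rational singularities.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma~\ref{projection} and Theorem~\ref{localclasses}, we have $C'\in[C]_w$ if and only if $w=u$ on $C'$ and the orientation of $C'$ is admissible and agrees with that of $C$ outside $M$. By Proposition~\ref{acyclic} the first two conditions together mean that $w^{C'}=u$. This proves (a).

Next apply Lemma~\ref{projection} to $u+v\ge w+v$. These weights agree on the same set as $u$ and $w$, so Theorem~\ref{localclasses} gives $[C]_{w+v}=[C]_w$. The lemma also shows that $Y_{w+v}(C)$ is the closure of a coordinate projection of $Y_0$. It is therefore an orbit closure of the torus in Lemma~\ref{toric}, and by Lemma~\ref{support}(b) its nonzero coordinates are the $X_J$ with $\one_J\in Q$. Its monomial initial ideal for a generic point of $K$ is generically reduced by Proposition~\ref{classes}. Theorem~\ref{sturmfels} now gives (b) and the normality of $Y_{w+v}(C)$.

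Since $[C]_{w+v}=[C]_w$, Proposition~\ref{classes} shows that $\initial_vI(Y)$ is generically reduced with the single component $Y_{w+v}(C)$. Parts (c) and (d) follow from Lemma~\ref{hironaka}.
\end{proof}

If a large multiple of $w^{GT}$ is added to $w$, all envelopes become affine. Then all $h_\sigma$ vanish, $\phi$ is the identity, and we are in the situation of Theorem~\ref{fm}.

We now pass to the product $\bP_\bd=\prod_{d\in\bd}\bP(\wedge^d\bC^n)$. Choose integers $\la_1>\dots>\la_l\ge0$ and let $U_\la\subset\bR^P$ be given by $\xi_{\tilde p_a}=\la_a$ for all $a$. The section $\la_1\cO(P)\cap U_\la$ is a Gelfand--Tsetlin polytope.

\begin{cor}\label{multiproj}
For $w\in K$ the components of the degeneration of the flag variety cut out by $\initial_wI$ in $\bP_\bd$ correspond to the pieces $\la_1Q\cap U_\la$ of the Gelfand--Tsetlin polytope. Each component is normal, Cohen--Macaulay, has rational singularities and degenerates flatly to the toric variety of the convex polytope $\phi(\la_1Q\cap U_\la)=\la_1\Pi\cap U_\la$.
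\end{cor}
\begin{proof}
Every chain contains subsets of all sizes in $\bd$. So every component $Y$ of $F_w$ defines a component in $\bP_\bd$, over which an open subset of $Y$ is a locally trivial torus bundle. This gives the claims about singularities. The map $\phi$ commutes with dilations and preserves the marked coordinates, hence the equality of polytopes. Finally, consider the part of the semigroup algebra of $\Pi$ in multidegrees divisible by $(0,\la_1-\la_2,\dots,\la_{l-1}-\la_l,\la_l)$. It is spanned by the lattice points in the dilations of $\la_1\Pi\cap U_\la$, so its Proj is the toric variety of this polytope.
\end{proof}

\begin{example}\label{gr25}
For $\Gr(2,5)$ let $w$ equal 1 on $X_{13}$ and $X_{35}$ and 0 elsewhere. Then $w\in K$ and $\initial_wI$ is generated by
\begin{gather*}
X_{14}X_{23}+X_{12}X_{34},\qquad X_{25}X_{34}+X_{23}X_{45},\qquad X_{15}X_{23},\qquad X_{15}X_{34},\\
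X_{15}X_{24}-X_{14}X_{25}+X_{12}X_{45}.
\end{gather*}
There are two components. The first is the non-toric quadric in $X_{23}=X_{34}=0$, whose class consists of the two chains containing both $14$ and $25$. The second is given by $X_{15}=0$, and its class consists of the other three chains. Its piece $Q$ contains the vertices $\one_{14}$ and $\one_{25}$ but not their midpoint, so it is not convex. In the convex polytope $\Pi$ one has $\phi(\one_{14})+\phi(\one_{25})=\phi(\one_{12})+\phi(\one_{45})$. (Here subscripts stand for the corresponding order ideals.)
\end{example}

\subsection{Grassmannians and complete flag varieties}

In this subsection $d_1,\dots,d_{l-1}$ are consecutive integers, which covers Grassmannians and complete flags. Then all $m_\sigma=1$, and we write $s_\sigma$ and $t_\sigma$ for $s_1$ and $t_1$. A square $\tau=\{x,y\}$ lies in $N_\eta(\sigma,1)$ if and only if
\begin{equation}\label{grid}
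s_\tau=s_\sigma\pm(0,1)\text{ and $x$ is first,}\quad\text{or}\quad s_\tau=s_\sigma\pm(1,0)\text{ and $y$ is first.}
\end{equation}

\begin{lemma}\label{noblocked}
In the setting of Subsection~\ref{localcase} no square is blocked.
\end{lemma}
\begin{proof}
Call $\sigma$ even or odd according to the parity of the antidiagonal of $s_\sigma$. Define a quiver on the set $N$ of squares with $h_\sigma=1$ as follows. If $s_\tau-s_\sigma=\pm(0,1)$, draw an arrow from the even square to the odd one. If $s_\tau-s_\sigma=\pm(1,0)$, draw it from the odd square to the even one. Encode the restriction of an orientation $\eta$ to $N$ by the set $U$ of even squares with $x$ first and odd squares with $y$ first.

By~\eqref{grid}, an arrow from $\sigma$ to $\tau$ gives the edge $\tau\to\sigma$ of $G_\eta$ if $\sigma\in U$ and the edge $\sigma\to\tau$ if $\tau\notin U$. Thus an arrow leaving $U$ gives a 2-cycle. If no arrow leaves $U$, the restriction of $G_\eta$ to $N$ is the disjoint union of the reversed quiver on $U$ and the quiver on $N\setminus U$. Squares outside $N$ are sinks of $G_\eta$. So $\eta$ is admissible if and only if the quiver is acyclic and no arrow leaves $U$. Since $\ep$ is admissible, the quiver is acyclic.

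Every square $\sigma$ is now a sink of $G_\eta$ for some admissible $\eta$. For $\sigma\notin N$ take $\ep$. For $\sigma\in N$ let $U$ consist of $\sigma$ and all squares reachable from it in the quiver, and orient the squares outside $N$ so that they receive no edge from $\sigma$. By Lemma~\ref{orient}(a) some chain with orientation $\eta$ passes through $J$ and $J+x+y$ for a suitable $J$, where $\sigma=\{x,y\}$. As $\sigma$ is a sink, both $J^{\pm h_\sigma}$ are compatible with $\eta$.
\end{proof}

\begin{theorem}\label{wallrule}
Let $w\in K$. Then $C'\in[C]_w$ if and only if $w^{C'}=w^C$. Suppose that $C\ni J+p$ and $C'\ni J+q$ are adjacent, let $D=D_{p,q}w(J)$ and let $f$ be the affine function that agrees with $w$ on $C$. Then $C'\in[C]_w$ if and only if either $D=0$, or $\{p,q\}$ is a square $\sigma$ and $D=f_{s_\sigma}-f_{t_\sigma}$. Such pairs generate the partition into classes.
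\end{theorem}
\begin{proof}
The first claim follows from Theorem~\ref{main}(a) and Lemma~\ref{noblocked}, the last from Lemma~\ref{support}(c). Let $u=w^C$ have coefficients $\mu_\tau\ge0$ and note that $\mu_\tau=0$ if and only if $h_\tau=0$.

Suppose that $w^{C'}=u$ and $D\ne0$. Since $u=w$ on both chains, $\{p,q\}$ is a square $\sigma$ with $\mu_\sigma=D$ and $h_\sigma=1$. By~\eqref{grid} an edge $\sigma\to\tau$ with $h_\tau=1$ would lie in a 2-cycle for one of the two orientations, but both are admissible. Hence $\mu_\tau=0$ for all successors of $\sigma$, and $\delta_{\sigma,1}(u)=0$ reads $D=f_{s_\sigma}-f_{t_\sigma}$.

Conversely, if $D=0$, then $C'\in[C]_w$ by Theorem~\ref{fm}. Let $D=f_{s_\sigma}-f_{t_\sigma}>0$. The inequality $u_{J+q}\ge w_{J+q}$ gives $\mu_\sigma\le D$, while~\eqref{system} gives $\mu_\sigma\ge D+\sum_{\tau\in N_\ep(\sigma,1)}\mu_\tau$. Therefore $u=w$ on $C'$ and all successors of $\sigma$ are sinks. Reversing $\sigma$ then creates no cycle, so $w^{C'}=u^{C'}=u$.
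\end{proof}

\begin{remark}
For general $\bd$ blocked squares do occur. Take $\bd=\{0,2,5,6\}$. Let $h_\sigma=3$ for the unique corner, $h_\sigma=1$ for the squares containing $(2,3)$ and $(2,4)$, and $h_\sigma=0$ for the remaining square. Theorem~\ref{localcone} provides such a weight. The prescriptions of $J^{-3}$ create a 2-cycle on the two squares with $h_\sigma=1$, so the corner is blocked.
\end{remark}

\subsection{Semitoric degenerations}

We return to an arbitrary $\bd$.

\begin{theorem}\label{semitoric}
For $w\in K$ the variety $F_w$ is semitoric if and only if the $w$-initial form of every diamond relation has at most two terms.
\end{theorem}
\begin{proof}
Suppose that the initial form of the relation for $\{J+p,J+q\}$ has at least three terms. Choose a chain $C$ containing $J+p$ and all variables of the right-hand side. On $Y_w(C)$ the function $X_{J+q}$ is a Laurent polynomial with at least two terms in the algebraically independent variables from $C$. On an orbit closure distinct Laurent monomials in such variables have distinct characters, while $X_{J+q}$ is an eigenvector. Hence $Y_w(C)$ is not toric.

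Now suppose that all initial forms have at most two terms, and let $Y$ and $v$ be as in Theorem~\ref{main}. By that theorem and Theorem~\ref{sturmfels} there is an interior point $v_0$ of $K$ for which $\fb=\initial_{v_0}I(Y)$ is a squarefree monomial ideal and $v\in K(I(Y),\fb)$. Consider a diamond pair $\{J_1,J_2\}$ with $X_{J_1}X_{J_2}\notin I(Y)$. This product is also nonzero on $\Lim_vY$. So the $w$-initial form of its relation, which lies in $I(Y)$, has two terms of the same $v$-weight. We see that $X_{J_1}X_{J_2}\in\initial_{v_0-tv}I(Y)$ for all diamond pairs and all $t>0$. By Lemma~\ref{criterion} the cone $K(I(Y),\fb)$ contains $-v$ as well as $v$. Thus $I(Y)$ is $v$-homogeneous and $Y=\Lim_vY$ is toric.
\end{proof}

\subsection{Comparison with the FFLV cone}

The FFLV degeneration uses a different labeling of the Pl\"ucker variables by order ideals, see~\cite[Section 2.4]{FM}. For $\Gr(2,6)$ the poset is $[1,2]\times[3,6]$ and $X_{12}$ corresponds to the empty ideal. For $3\le i<j$ the ideal of $X_{ij}$ is generated by $(1,j)$ and $(2,i)$, and for $j\ge3$ the ideals of $X_{2j}$ and $X_{1j}$ are generated by $(1,j)$ and $(2,j)$ respectively. The resulting monomial initial ideal of $I$ is generated by
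\[X_{1i}X_{2j}\ \ (3\le i<j),\qquad X_{2k}X_{ij},\ X_{1j}X_{ik}\ \ (3\le i<j<k),\qquad X_{36}X_{45}.\]
Each of the 15 three-term Pl\"ucker relations contains exactly one of these monomials. The corresponding closed maximal cone $K'$ consists of the weights for which each of them has the least weight in its relation.

\begin{proposition}
There is a weight $w\in K'$ and a component $Y$ of the zero set of $\initial_wI$ such that $\Lim_uY$ is not toric for any $u\in K'$.
\end{proposition}
\begin{proof}
Let $w$ equal 1 on $X_{12}$ and $X_{16}$ and 0 elsewhere. These two variables divide none of the above monomials. Hence $w\in K'$, and $\initial_wI$ is obtained by setting both variables to zero in the Pl\"ucker relations. Its zero set is the product of $\bC^2$ and the section $X_{12}=X_{16}=0$ of the cone over the Grassmannian. Write $X_{ij}=\det(v_i,v_j)$ with $v_i\in\bC^2$. The section has two components, one where $v_1=0$ and one where $v_1,v_2,v_6$ are proportional. Let $Y$ be the product of the latter with $\bC^2$. It is cut out by $X_{26}$, the $2\times2$ minors of the matrix $(X_{ai})$ with $a\in\{1,2,6\}$ and $i\in\{3,4,5\}$, and the three relations
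\[X_{a3}X_{45}-X_{a4}X_{35}+X_{a5}X_{34}=0.\]
On a toric variety three nonzero terms with zero sum have constant ratios. Here the ratios are nonconstant cross-ratios, so $Y$ is not toric.

Suppose that $\Lim_uY$ is irreducible for some $u\in K'$. The proofs of Lemma~\ref{support} and Proposition~\ref{classes} do not depend on the labeling, so the same variables are nonzero on $Y$ and on $\Lim_uY$. Hence the $2\times2$ minors are $u$-homogeneous, i.e.\ $u_{ai}=\alpha_a+\beta_i$ for some reals $\alpha_a,\beta_i$. Put $c_k=\beta_k+u_{ij}$ for $\{i,j,k\}=\{3,4,5\}$. The relations with $a=6,1,2$ contain the generators $X_{36}X_{45}$, $X_{14}X_{35}$ and $X_{25}X_{34}$ respectively. Since $u\in K'$, each of $c_3,c_4,c_5$ is the least of the three, so they are equal. Thus all the listed equations of $Y$ are $u$-homogeneous and $\Lim_uY=Y$, which is not toric.
\end{proof}

\end{document}
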